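\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Artin groups of reflection subgroups]{On Artin groups of reflection subgroups \\ and faithfulness of edge contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Artin group of the reflection subgroup cut out by any subspace of the geometric representation of a Coxeter group $W$ embeds in the Artin group of $W$. We obtain at the same time an embedding of Hecke algebras, over any commutative ring and for any invertible parameters. We deduce that contracting an edge of a Coxeter graph, whatever its label, gives an injection of Artin groups. We then use the Burau representation to prove a converse, and so determine which reflection subgroups of finite or affine type, with finite labels, lift to the Artin group of an arbitrary Coxeter group.
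\end{abstract}

\maketitle

\section{Introduction}

In his thesis \cite{vdL}, in 1983, van der Lek proved that a subset of the standard generators of an Artin group generates the Artin group of the corresponding subgraph. Some years later Deodhar \cite{Deo} and Dyer \cite{Dyer} found that a Coxeter group $W$ has many more Coxeter subgroups than the parabolic ones: every subgroup $W'$ generated by reflections is a Coxeter group, with a canonical set of generators. So $W'$ has an Artin group of its own, and one wants to know whether it sits inside that of $W$. Calling {\it braid reflections} the conjugates of the standard generators of an Artin group, we make this precise as follows:

\smallskip
{\it A reflection subgroup $W'$ of $W$ {\rm lifts} if its canonical generators are the images of braid reflections that satisfy the braid relations of $W'$. It {\rm lifts faithfully} if these can be chosen so that the resulting morphism of Artin groups is injective.}
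\smallskip

Some non-parabolic examples are known in affine type. The Bernstein presentation gives Levi subalgebras of affine Hecke algebras \cite{Lus}, and horizontal subgroups play a central part in the work of McCammond and Sulway \cite{MS}. Another example is the tower of type $\tilde C$, for which Al Harbat proved that the arrows between Hecke algebras over $\mathbb Q[q,q^{-1}]$ are injective \cite{AH}. Such an arrow is an {\it edge contraction}: two adjacent generators $s,t$ are replaced by the single reflection $sts$. Li \cite{Li} studied this operation for arbitrary Coxeter graphs and obtained embeddings of Hecke algebras; see also Elias and Heng \cite{EH} for embeddings of Coxeter groups.

A result on Hecke algebras does not settle the question for Artin groups, since it is not known that an Artin group injects into its Hecke algebra. As far as we know, the faithfulness of edge contraction for general Artin groups has remained open, and no criterion was available for a reflection subgroup to lift.

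\medskip

We settle the first problem for all Coxeter graphs. A parabolic subgroup is generated by the reflections that fix a point of the Tits cone. We prove that van der Lek's theorem remains true for {\it any} point of the contragredient representation, in the Tits cone or not (Theorem \ref{embedding}). Edge contractions are a special case (Corollary \ref{contraction}).

We settle the second problem, inside any Coxeter group, for the subgroups whose components are of finite type or of affine type other than $\tilde A_1$. Such a subgroup lifts if and only if it is parabolic in one of these reflection stabilizers, and it then lifts faithfully (Theorem \ref{classification}). For the other reflection subgroups we only show that this condition is sufficient.

\medskip

Two of our tools come from earlier work. The first is the retraction that forgets walls, used for parabolic subgroups in \cite{GP,CP}; for finite groups it is the map induced by passing to a subarrangement. The second is the lifting of a gallery with signs given by an orientation of the walls. This is Dyer's construction of Mikado braids (see \cite{DG}), which also underlies alcove walks \cite{Gor}. Our point is to let the orientation degenerate exactly on the walls of the subgroup: the second construction then becomes a section of the first.

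\medskip

The paper has two parts.

The first part constructs the embeddings. In section 2 we attach a retraction to every reflection subgroup (Proposition \ref{retraction}). In section 3 we build its section and prove Theorem \ref{embedding}. In section 4 we treat Hecke algebras (Theorem \ref{hecke}) and edge contractions.

The second part, section 5, is devoted to the converse. The retraction reduces it to subgroups of maximal rank, which are ruled out by a Gram determinant in the Burau representation (Proposition \ref{determinant}).

\section{A retraction for every reflection subgroup}

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric form
$$(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st}),$$
which is $-2$ when $m_{st}=\infty$. We call the matrix of this form the Cartan matrix. We denote by $\Phi\subset V$ the root system, by $s_\beta$ the reflection in a root $\beta$, and by $T$ the set of reflections. Parabolic subgroups are the conjugates of the subgroups $W_J$, $J\subset S$.

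Let $A=A(W)$ be the Artin group, with generators $\sigma_s$ and projection $\pi:A\to W$. We write $\underline w$ for the positive lift of any reduced word of $w$.

An element $w\in W$ and a word $s_1\cdots s_k$ define a {\it gallery} from $w$ to $ws_1\cdots s_k$. Its {\it roots} and {\it walls} are
$$\beta_i=ws_1\cdots s_{i-1}(\alpha_{s_i}),\qquad t_i=s_{\beta_i}\qquad(1\le i\le k).$$
The word is reduced if and only if the walls are distinct. We let $N(w)$ be the set of walls of a reduced gallery from $1$ to $w$. With $\triangle$ for the symmetric difference, we have
\begin{equation}\label{cocycle}
N(uw)=N(u)\,\triangle\,uN(w)u^{-1}.
\end{equation}
For these and other standard facts we refer to \cite{Bou}.

Let $W'$ be a subgroup generated by reflections and put
$$S'=\{t\in T\mid N(t)\cap W'=\{t\}\},\qquad D=\{d\in W\mid N(d)\cap W'=\emptyset\}.$$
The elements of $S'$ are the {\it canonical generators} of $W'$, and their positive roots are its {\it canonical roots}. The set $S'$ may be infinite.

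\begin{theorem}\label{dyer}{\rm\cite[\S 3, \S 4]{Dyer}}
\begin{enumerate}
\item $(W',S')$ is a Coxeter system with set of reflections $T\cap W'$. The inversion set of $w\in W'$ in this system is $N(w)\cap W'$.
\item Every element of $W$ is in a unique way a product $w'd$ with $w'\in W'$ and $d\in D$.
\item Let $\beta\ne\gamma$ be canonical roots and let $m$ be the order of $s_\beta s_\gamma$. Then $(\beta,\gamma)=-2\cos(\pi/m)$ if $m$ is finite, and $(\beta,\gamma)\le-2$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}\label{canonical}{\rm
We will use three consequences. If $W'\subset W''$ are reflection subgroups, the canonical generators of $W'$ are the same in $W''$ and in $W$. A subset of $S'$ is the set of canonical generators of the subgroup it generates. Finally, every conjugate of $W'$ is of the form $d^{-1}W'd$ with $d\in D$, and by (\ref{cocycle}) its canonical generators form the set $d^{-1}S'd$. In particular, lifting and lifting faithfully are invariant under conjugation.}
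\end{remark}

Let $A'$ be the Artin group of $(W',S')$, with generators $\sigma'_t$ and projection $\pi':A'\to W'$.

\begin{lemma}\label{action}
There is a right action of $A$ on $A'\times D$ such that, with $t=dsd^{-1}$,
\begin{equation}\label{rule}
(g,d)\cdot\sigma_s=
\begin{cases}
(g,\,ds)&\text{if }t\notin W',\\
(g\sigma'_t,\,d)&\text{if }t\in W'.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $N(ds)=N(d)\triangle\{t\}$. If $t\notin W'$, this shows that $ds\in D$. If $t\in W'$, we write $ds=td$ and intersect both sides of (\ref{cocycle}) with $W'$. We get $\{t\}=N(t)\cap W'$, so that $t\in S'$. Hence (\ref{rule}) makes sense. It defines a bijection, which is an involution on the pairs of the first kind.

The map $(g,d)\mapsto\pi'(g)d$ turns (\ref{rule}) into right multiplication by $s$ on $W$. So a sequence of steps projects to a gallery, and a step is of the second kind exactly when its wall lies in $W'$.

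Now apply to $(1,d)$ the letters of a reduced word of some $u\in W$. The steps of the second kind produce a word $r_1\cdots r_k$ in $S'$. Their walls are the reflections $r_1\cdots r_{i-1}r_ir_{i-1}\cdots r_1$. These are distinct, so $r_1\cdots r_k$ is reduced in $(W',S')$. Writing $du=w'd'$ as in Theorem \ref{dyer} (2), we therefore arrive at $(\underline{w'},d')$, which depends only on $d$ and $u$. Since (\ref{rule}) commutes with left multiplication by $A'$, the braid relations hold.
\end{proof}

For $a\in A$ we define $\rho(a)\in A'$ to be the first coordinate of $(1,1)\cdot a$.

\begin{proposition}\label{retraction}
The map $\rho:A\to A'$ does not increase word length. Its restriction to $\pi^{-1}(W')$ is a group morphism satisfying $\pi'\rho=\pi$, and this morphism sends braid reflections to braid reflections.
\end{proposition}

\begin{proof}
The first assertion is clear from (\ref{rule}). If $\pi(a)\in W'$, then $(1,1)\cdot a=(\rho(a),1)$ and $\pi'\rho(a)=\pi(a)$. As the action commutes with left multiplication by $A'$, the restriction of $\rho$ is a morphism.

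Let $b=a\sigma_sa^{-1}$ with $a\in A$ and $\pi(b)\in W'$, and write $(1,1)\cdot a=(g,d)$. Then $t=dsd^{-1}$ lies in $W'$, and
$$(1,1)\cdot b=(g\sigma'_t,d)\cdot a^{-1}=(g\sigma'_tg^{-1},1).\qedhere$$
\end{proof}

Applying this to an intermediate subgroup we obtain:

\begin{corollary}\label{descent}
Let $W'\subset W''$ be reflection subgroups of $W$. If $W'$ lifts in $W$, then it lifts in the Coxeter group $W''$.
\end{corollary}

\section{Faithful lifts of full reflection subgroups}

\begin{definition}
For a subspace $U$ of $V$, we let $W_U$ be the subgroup generated by the $s_\beta$ with $\beta\in\Phi\cap U$. A reflection subgroup of this form is called {\rm full}. We denote by $S_U$ its set of canonical generators.
\end{definition}

Fix $U$. Since $\Phi$ is countable, there is a linear form $y$ on $V$ with $\Phi\cap\ker y=\Phi\cap U$. The group $W_U$ fixes $y$, so a reflection $s_\beta$ lies in $W_U$ if and only if $y(\beta)=0$.

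We define the {\it value} of a gallery with word $s_1\cdots s_k$ and roots $\beta_1,\dots,\beta_k$ to be
$$\sigma_{s_1}^{\epsilon_1}\cdots\sigma_{s_k}^{\epsilon_k}\in A,\qquad
\epsilon_i=\begin{cases}+1&\text{if }y(\beta_i)\ge0,\\-1&\text{if }y(\beta_i)<0.\end{cases}$$
Left translation of a gallery by an element of $W_U$ does not change its value. We call a gallery {\it $U$-reduced} if no reflection of $W_U$ occurs twice among its walls.

\begin{lemma}\label{value}
Two $U$-reduced galleries with the same origin and the same end have the same value.
\end{lemma}

\begin{proof}
By Tits' solution of the word problem \cite{Tits}, a word can be turned into any given reduced word for the same element by braid moves and deletions of subwords $ss$. A braid move permutes the walls and a deletion removes two of them, so both preserve $U$-reduced galleries. We check that both preserve their values.

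In a deletion the two roots are $\beta$ and $-\beta$. Their common wall occurs twice, so $y(\beta)\ne0$. The two exponents are then opposite and the letters cancel.

Consider a braid move of length $m$, and write the corresponding relation of $A$ as
$$u_1\cdots u_m=v_1\cdots v_m=\Delta,$$
where the $u_i$ and $v_i$ are standard generators. If $\beta_1,\dots,\beta_m$ are the roots met on the first side, those met on the second side are $\beta_m,\dots,\beta_1$. They lie in angular order in an open half-plane. Hence the set of $i$ with $y(\beta_i)\ge0$ is an initial or a final segment of $\{1,\dots,m\}$. Exchanging the two sides if necessary, we assume that it is $\{1,\dots,k\}$, with $0\le k\le m$. We must show that
$$u_1\cdots u_k\,u_{k+1}^{-1}\cdots u_m^{-1}=v_1^{-1}\cdots v_{m-k}^{-1}\,v_{m-k+1}\cdots v_m,$$
that is,
$$v_{m-k}\cdots v_1\,u_1\cdots u_k=v_{m-k+1}\cdots v_m\,u_m\cdots u_{k+1}.$$
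Since $u_1\ne v_1$ and $u_m\ne v_m$, both sides are alternating words of length $m$. So both are equal to $\Delta$.
\end{proof}

For $w\in W$ we let $[w]$ be the value of any $U$-reduced gallery from $1$ to $w$, for instance a reduced one. We have $\pi([w])=w$.

\begin{lemma}\label{product}
Let $u\in W_U$ and $w\in W$. Then $[uw]=[u][w]$ in each of the following cases:
\begin{enumerate}
\item $w\in W_U$, and the length of $uw$ in $(W_U,S_U)$ is the sum of the lengths of $u$ and $w$;
\item $N(w)\cap W_U=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow a reduced gallery from $1$ to $u$ by the translate under $u$ of a reduced gallery from $1$ to $w$. The value of this gallery is $[u][w]$. The walls of its two halves form the sets $N(u)$ and $uN(w)u^{-1}$. These have no common element in $W_U$: this is clear in case (2), and follows from Theorem \ref{dyer} (1) in case (1). So the gallery is $U$-reduced.
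\end{proof}

We can now prove the main result of the first part.

\begin{theorem}\label{embedding}
Let $U$ be a subspace of $V$ and let $W'$ be generated by a subset $S'$ of $S_U$. Then $\sigma'_t\mapsto[t]$, for $t\in S'$, defines a morphism
$$j:A(W')\longrightarrow A(W)$$
which sends the generators to braid reflections and satisfies $\rho j=\mathrm{id}$. In particular $j$ is injective and does not decrease word length.

Consequently, every parabolic subgroup of a full reflection subgroup lifts faithfully.
\end{theorem}

\begin{proof}
The two sides of a braid relation of $W'$ are reduced words in $S_U$ for the same element $w$. By Lemma \ref{product} (1), both are sent to $[w]$. So $j$ is well defined, and its image lies in $\pi^{-1}(W')$.

Let $t\in S'$. A reduced gallery from $1$ to $t$ has exactly one wall in $W_U$, namely $t$. Say that it is the $k$-th one, and let $s_1,\dots,s_k$ and $\beta_1,\dots,\beta_k$ be the first $k$ letters and roots. Then $t=s_1\cdots s_k\cdots s_1$, and the roots of this last word are
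$$\beta_1,\ \dots,\ \beta_{k-1},\ \beta_k,\ -t\beta_{k-1},\ \dots,\ -t\beta_1.$$
We have $y(\beta_k)=0$, and $y(-t\beta_i)=-y(\beta_i)\ne0$ for $i<k$. This gallery is therefore $U$-reduced, and
\begin{equation}\label{palindrome}
[t]=\sigma_{s_1}^{\epsilon_1}\cdots\sigma_{s_{k-1}}^{\epsilon_{k-1}}\ \sigma_{s_k}\ \sigma_{s_{k-1}}^{-\epsilon_{k-1}}\cdots\sigma_{s_1}^{-\epsilon_1}
\end{equation}
is a braid reflection.

Let the word (\ref{palindrome}) act on $(1,1)\in A'\times D$. Only its middle wall lies in $W'$, and the exponent there is $+1$. The other letters leave the first coordinate unchanged, whatever their exponents. So $\rho([t])$ is a standard generator of $A'$. It projects to $t$, hence it is $\sigma'_t$. By Proposition \ref{retraction} we get $\rho j=\mathrm{id}$ and the assertion on lengths.

The last statement follows by conjugation (Remark \ref{canonical}).
\end{proof}

\section{Hecke algebras and edge contractions}

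Let $K$ be a commutative ring with identity. Let $(q_t)_{t\in T}$ be invertible elements of $K$ that depend only on the conjugacy class of $t$. The Hecke algebra $H(W)$ is the quotient of $K[A]$ by the relations
$$\sigma_s^2=(q_s-1)\sigma_s+q_s\qquad(s\in S).$$
The images $g_w$ of the elements $\underline w$ form a basis of it \cite[Ch.~IV, \S2, Ex.~23]{Bou}. For a reflection subgroup $W'$ we define $H(W')$ with the parameters $q_t$, $t\in S'$.

\begin{theorem}\label{hecke}
The morphism $j$ of Theorem \ref{embedding} induces an injection $H(W')\to H(W)$, and $H(W)$ is a free left $H(W')$-module.
\end{theorem}

\begin{proof}
A Hecke algebra is free over each of its standard parabolic subalgebras, so we may assume that $W'=W_U$. Let $h_w$ be the image of $[w]$ in $H(W)$. Computing it along a reduced word, with $g_s^{-1}=q_s^{-1}g_s+(q_s^{-1}-1)$, we find
$$h_w=\lambda_wg_w+\sum_{\ell(x)<\ell(w)}\mu_{x,w}\,g_x\qquad(\lambda_w\in K^\times,\ \mu_{x,w}\in K).$$
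So the $h_w$ form a basis of $H(W)$.

For $t\in S'$, formula (\ref{palindrome}) shows that $h_t$ is conjugate to some $g_s$ with $q_s=q_t$. It therefore satisfies the quadratic relation, and $j$ passes to the Hecke algebras. By Lemma \ref{product} (1), the standard basis element of $H(W')$ indexed by $u$ is sent to $h_u$, whence injectivity. By Lemma \ref{product} (2) we have $h_{ud}=h_uh_d$ for $u\in W'$ and $d\in D$. So $(h_d)_{d\in D}$ is a basis of $H(W)$ over $H(W')$.
\end{proof}

Let $\Gamma$ be the Coxeter graph of $W$, and let $e=(s,t)$ be an oriented edge, so that $3\le m_{st}\le\infty$. The {\it contracted graph} $\Gamma/e$ is obtained by replacing $s$ and $t$ with a single vertex $r$. For $u\in S\setminus\{s,t\}$ its new labels are
$$m_{ur}=\begin{cases}
m_{ut}&\text{if }m_{us}=2,\\
m_{us}&\text{if }m_{ut}=2\text{ and }m_{st}=3,\\
m_{st}&\text{if }m_{ut}=2\text{ and }m_{us}=3,\\
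\infty&\text{otherwise.}
\end{cases}$$

\begin{corollary}\label{contraction}
For every Coxeter graph $\Gamma$ and every oriented edge $e=(s,t)$, the assignment
$$\sigma_r\longmapsto\sigma_s\sigma_t\sigma_s^{-1},\qquad\sigma_u\longmapsto\sigma_u\quad(u\ne r)$$
defines an injection $A(\Gamma/e)\to A(\Gamma)$ with undistorted image. It induces an injection of Hecke algebras, over any commutative ring and for any invertible parameters.
\end{corollary}

\begin{proof}
Write $c_{uv}=2\cos(\pi/m_{uv})$. Define $y$ by $y(\alpha_s)=1$, $y(\alpha_t)=-c_{st}$ and $y(\alpha_u)=0$ for the other vertices, and let $U=\ker y$. The roots of the reduced word $sts$ are
$$\alpha_s,\qquad\beta=\alpha_t+c_{st}\alpha_s,\qquad-s_\beta\alpha_s,$$
on which $y$ takes the values $1,0,-1$. So $sts\in S_U$ and $[sts]=\sigma_s\sigma_t\sigma_s^{-1}$. Each $u\in S\setminus\{s,t\}$ also lies in $S_U$, with $[u]=\sigma_u$.

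We have $-(\alpha_u,\beta)=c_{ut}+c_{st}c_{us}$. This equals $2\cos(\pi/m_{ur})$ in the first three cases of the definition of $m_{ur}$, and is at least $2$ in the last one. By Theorem \ref{dyer} (3), the subset $\{sts\}\cup(S\setminus\{s,t\})$ of $S_U$ has Coxeter graph $\Gamma/e$. We conclude by Theorems \ref{embedding} and \ref{hecke}.
\end{proof}

\section{The finite and affine subgroups that lift}

Let $\Lambda=\mathbb R[v,v^{-1}]$, with the involution $\bar v=v^{-1}$. We give $V\otimes\Lambda$ the Hermitian form, antilinear in the first variable, such that
$$\langle\alpha_s,\alpha_s\rangle=v+v^{-1},\qquad\langle\alpha_s,\alpha_t\rangle=(\alpha_s,\alpha_t)\quad(s\ne t).$$
The Burau representation of $A$ (see \cite{CIK,Sq}) is given by
$$\sigma_s(x)=x-v\langle\alpha_s,x\rangle\alpha_s.$$
It preserves the form and specializes at $v=1$ to the action of $W$ on $V$. So a braid reflection above $s_\beta$ acts by
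$$x\longmapsto x-v\langle\tilde\beta,x\rangle\tilde\beta,$$
for a vector $\tilde\beta$ that specializes to $\beta$ and satisfies $\langle\tilde\beta,\tilde\beta\rangle=v+v^{-1}$. We are free to multiply $\tilde\beta$ by a power of $v$.

\begin{lemma}\label{pairing}
Let $\beta,\gamma$ be roots with $(\beta,\gamma)=-2\cos(\pi/m)$, where $2\le m<\infty$. Suppose that braid reflections $b,c$ above $s_\beta,s_\gamma$ satisfy the braid relation of length $m$. Then $\langle\tilde\beta,\tilde\gamma\rangle=(\beta,\gamma)\,v^k$ for some integer $k$.
\end{lemma}

\begin{proof}
Put $z=\langle\tilde\beta,\tilde\gamma\rangle$, so that $z(1)=(\beta,\gamma)$. We may assume that $z\ne0$. The vectors $\tilde\beta,\tilde\gamma$ are independent, since $\beta,\gamma$ are. On the plane that they span over $\mathbb R(v)$ we have
$$b=\begin{pmatrix}-v^2&-vz\\0&1\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\-v\bar z&-v^2\end{pmatrix}.$$
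The braid relation implies that $(bc)^m$ commutes with $b$ and $c$. It preserves their eigenlines for $-v^2$, so it is diagonal, and it is scalar because $z\ne0$.

The matrix $v^{-2}bc$ has determinant $1$ and a scalar power, so its eigenvalues are roots of unity. Its trace $z\bar z-2$ is therefore a constant. Hence $z$ is a unit of $\Lambda$, that is, a monomial.
\end{proof}

In the next two statements $W$ is finite or irreducible affine, and $n=|S|$. The form on $V$ is then positive semidefinite, with a radical of dimension at most $1$.

\begin{proposition}\label{determinant}
Let $W'$ be a reflection subgroup with finite labels whose canonical roots $\beta_1,\dots,\beta_n$ form a basis of $V$. If $W'$ lifts, the determinant of this basis with respect to $(\alpha_s)$ is $\pm1$.
\end{proposition}

\begin{proof}
Let $\tilde\beta_1,\dots,\tilde\beta_n$ be the vectors attached to a lift, and let $p\in\Lambda$ be their determinant. We want $p(1)=\pm1$, and we know that $p(1)\ne0$. The Gram matrices $G$ of the $\alpha_s$ and $G'$ of the $\tilde\beta_i$ satisfy
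\begin{equation}\label{gram}
\det G'=p\,\bar p\,\det G.
\end{equation}
If $C$ is the Cartan matrix of $W$, then $G=C+(v+v^{-1}-2)I$. So $\det G$ has highest term $v^n$ and lowest term $v^{-n}$, and it is positive for real $v>1$. We claim that $\det G'$ has the same extreme terms.

The components of the Coxeter graph of $W'$ are of finite or affine type, and at most one is affine. By Lemma \ref{pairing}, $G'$ has one diagonal block for each of them. If a component is a tree with $r$ vertices, we can rescale its vectors by powers of $v$ so that all the exponents $k$ in the lemma vanish. The determinant of its block then has extreme terms $v^{\pm r}$ and is positive for $v>1$, as above.

The only other possibility is a single cycle of length $r\ge3$ with all labels $3$. There we can make all the exponents but one vanish. If the remaining one is $M$, the determinant of the block is
$$v^r+v^{-r}-v^M-v^{-M}.$$
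For real $v>1$ close to $1$, the right-hand side of (\ref{gram}) is positive, and so are the determinants of the other blocks. This forces $|M|<r$, and the claim follows.

Comparing extreme terms in (\ref{gram}) now gives $p\bar p=1$.
\end{proof}

\begin{lemma}\label{step}
Under the hypotheses of Proposition \ref{determinant}, suppose that $W'$ lifts and that $s_{\beta_1},\dots,s_{\beta_{n-1}}$ generate a finite parabolic subgroup of $W$. Then $W'=W$.
\end{lemma}

\begin{proof}
By Remark \ref{canonical} there are $u\in W$ and $J=S\setminus\{s\}$ such that $\beta_1,\dots,\beta_{n-1}$ are, up to sign, the roots $u\alpha_t$ with $t\in J$. By Proposition \ref{determinant}, the coefficient of $\alpha_s$ in $u^{-1}\beta_n$ is $\pm1$. Among the finitely many roots $\pm wu^{-1}\beta_n$, $w\in W_J$, in which this coefficient is $1$, choose one of least height, say
$$\gamma=\alpha_s+x.$$
Then $x$ is a non-negative combination of the $\alpha_t$, $t\in J$, and $(\gamma,\alpha_t)\le0$ for $t\in J$ by minimality. So $(\gamma,x)\le0$ and $(\alpha_s,x)\le0$. On the other hand,
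$$(\gamma,x)+(\alpha_s,x)=(\gamma,\gamma)-(\alpha_s,\alpha_s)=0.$$
Both terms therefore vanish, and so does their difference $(x,x)$. As $W_J$ is finite, this gives $x=0$. Thus $u^{-1}W'u$ contains $s$ as well as $W_J$.
\end{proof}

We return to an arbitrary Coxeter system $(W,S)$ with $S$ finite.

\begin{proposition}\label{finite}
A finite reflection subgroup of $W$ lifts if and only if it is parabolic.
\end{proposition}

\begin{proof}
Parabolic subgroups lift. For the converse we use induction on $k=|S'|$, for all $W$ at once, the case $k=0$ being trivial.

The finite group $W'$ lies in a finite parabolic subgroup. Inside the latter, the pointwise stabilizer of the fixed space of $W'$ is a parabolic subgroup of rank $k$ containing $W'$. By Corollary \ref{descent} we may replace $W$ with it. Then $W$ is finite and the canonical roots of $W'$ form a basis of $V$. Any $k-1$ canonical generators generate a subgroup that lifts, which is parabolic by induction. Lemma \ref{step} gives $W'=W$.
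\end{proof}

\begin{theorem}\label{classification}
Let $W'$ be a reflection subgroup of $W$ whose Coxeter graph has finitely many components, each of finite type or of affine type other than $\tilde A_1$. Let $U$ be the span of its roots. The following are equivalent:
\begin{enumerate}
\item $W'$ lifts;
\item $W'$ lifts faithfully;
\item $W'$ is a parabolic subgroup of $(W_U,S_U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{embedding} shows that (3) implies (2), which implies (1). Assume (1).

The space $U$ is spanned by the canonical roots of $W'$, whose Gram matrix is the Cartan matrix of $W'$. So the form is positive semidefinite on $U$, and the quotient $\bar U$ of $U$ by its radical is Euclidean. The canonical roots of $W_U$ have non-zero images in $\bar U$ with pairwise non-positive products, hence they are finite in number. Their products are at least $-2$, so by Theorem \ref{dyer} (3) their Gram matrix is the Cartan matrix of $W_U$. It follows that
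$$W_U=W_1\times\cdots\times W_l,$$
with each $W_i$ irreducible, finite or affine. Accordingly $\bar U$ is an orthogonal sum of subspaces $\bar U_i$, and $\dim\bar U_i$ is the rank of the Cartan matrix of $W_i$.

Every reflection of $W_U$ lies in one factor. So $W'$ is the product of the groups $W'_i$ generated by $S'_i=S'\cap W_i$. Since the roots of $W'$ span $U$, the Cartan matrix of $W'_i$ also has rank $\dim\bar U_i$. By Corollary \ref{descent}, $W'_i$ lifts in $W_i$, and it is enough to show that it is parabolic there. If $W'_i$ is finite, this is Proposition \ref{finite}.

Suppose that $W'_i$ is infinite. Then $W_i$ is affine, with $n=\dim\bar U_i+1$ generators, and we work in its own geometric representation. Remove one vertex from each affine component of $S'_i$. The remaining set $L$ is of finite type and has $n-1$ elements. It generates a subgroup that lifts, hence a finite parabolic subgroup of $W_i$, by Proposition \ref{finite}.

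Let $r$ be one of the removed vertices. The roots of $L$ span a hyperplane on which the form is positive definite. A suitable positive combination of the roots of the component of $r$ is isotropic, and it is non-zero because these roots are positive. So the canonical roots of $L\cup\{r\}$ form a basis. Lemma \ref{step}, applied to the subgroup generated by $L\cup\{r\}$, shows that this subgroup is $W_i$. Hence $W'_i=W_i$.
\end{proof}

\begin{example}{\rm
The reflection subgroups of type $D_n$ in $B_n$ and of type $A_8$ in $E_8$ do not lift. Neither does a proper reflection subgroup of finite index with finite labels in an irreducible affine group, since its roots span $V$. On the other hand, take in an affine group all the reflections whose linear parts belong to a given parabolic subgroup of the finite Weyl group. They generate a full subgroup, which lifts faithfully.}
\end{example}

\begin{remark}{\rm
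The exclusion of $\tilde A_1$ is needed. An infinite dihedral reflection subgroup has no braid relation to satisfy, so it always lifts, even when it is a proper subgroup of finite index in $W_U$.}
\end{remark}

\end{document}
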